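\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\hG}{\widehat{G}}

\title[Fractions of factorizations and Stein fillings]{Fractions of monodromy
factorizations and stable equivalence of Stein fillings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Auroux's theorem that two Stein fillings of a
contact 3-manifold with equal Euler characteristics and signatures become
deformation equivalent once the same Weinstein handles are attached to both.
The idea is to invert Dehn twists formally, in a group of fractions, instead
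of constructing positive factorizations that imitate their inverses.
\end{abstract}

\maketitle

\section{Introduction}

Stein fillings of contact 3-manifolds can be encoded by Lefschetz fibrations
over the disk \cite{AkOz,GP,LP}, and hence by factorizations of mapping
classes into Dehn twists. Auroux \cite{Au15} showed that different
factorizations of one mapping class can produce different fillings even in
genus~1. He also proved that such differences do not last: two fillings with
equal Euler characteristics and signatures become deformation equivalent
after a common sequence of handle attachments. This is Theorem~6.1 of
\cite{Au15}, and Theorem~\ref{thm:stab} below.

Auroux's proof uses Giroux's theorem to place the two factorizations in one
mapping class group, and then appeals to the stable classification of
Lefschetz fibrations \cite{Au05}, where most of the work is done. There, four
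``universal'' factorizations of the boundary twist are built by braid group
calculations, so as to fit Matsumoto's presentation of the mapping class
group. They serve first to imitate inverse twists, and then to convert each
use of a defining relation into a Hurwitz equivalence. Finally, the
signatures of the four corresponding fibrations are compared. The approach of
Endo, Hasegawa, Kamada and Tanaka \cite{EHKT}, for fibrations over closed
surfaces, also relies on a universal fibration, together with a calculus of
charts.

In this paper, we show that these constructions can all be avoided. Hurwitz
moves carry a factorization $U$ from the right of a factorization $A$ to its
left, and the effect on $U$ depends only on the product of the factors of
$A$. This remark alone implies that factorizations up to stabilization embed
in a group (\S\ref{s:fractions}). The quotients of factorizations with equal
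products form a central subgroup with two generators, on which length and
signature are additive. It remains to see that these two invariants are not
proportional, and for this the bound $|\sigma|\le b_2$ and the sign of a
self-intersection number are enough (\S\ref{s:signature}). The theorem follows
in \S\ref{s:stab}. In \S\ref{s:genus1} we return briefly to genus~1.

No result of \cite{Au05} or \cite{Au15} is used. We do keep Auroux's reduction
by means of Giroux's theorem. Like him we also start from a presentation of
the mapping class group, but we only need to know that all but two of its
relations are commutation or braid relations. These standard inputs are stated
in \S\ref{s:background}.

The group of fractions is a familiar object in another guise: it is generated
by the non-separating twists, subject only to the conjugation relations.
Gervais \cite{Gervais} studied it as a central extension of the mapping class
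group, and Nosaka \cite{Nosaka} expressed its central elements in terms of the
chain and lantern relations and the signature. The signature of a relation is
due to Endo and Nagami \cite{EN}. Semigroups of factorizations and their
associated groups have been used for braid groups \cite{KK} and for finite
groups \cite{Kulikov,Wood}, with stabilization by central elements. Gervais's
relations also underlie the contact Kirby calculus of \cite{KSV}, where
inverse twists are allowed as contact $(+1)$-surgeries. Our contribution is
the short route from this group to positive handle attachments. We prove
everything that we need about it.

\section{Factorizations and Lefschetz fibrations}\label{s:background}

\subsection{Factorizations}
Let $F$ be a compact oriented surface of genus $g\ge1$ with one boundary
component, and let $G=\Map(F,\partial F)$. The right-handed Dehn twists about
non-separating curves form a single conjugacy class $T\subset G$. By a {\em
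factorization} we mean a finite, possibly empty, sequence
$A=(\tau_1,\dots,\tau_r)$ of elements of $T$. We write $\ell(A)=r$ for its
length, $\pi(A)=\tau_1\cdots\tau_r\in G$ for its product, and $AB$ for
concatenation. For $\phi\in G$, we obtain ${}^\phi\! A$ from $A$ by replacing
each $\tau_i$ with $\phi\tau_i\phi^{-1}$.

{\em Hurwitz equivalence}, written $\sim$, is generated by the moves that
replace two consecutive factors $(\tau,\tau')$ with
$(\tau\tau'\tau^{-1},\tau)$. It preserves $\ell$ and $\pi$ and is compatible
with concatenation. Moving the factors of $U$ to the left one at a time gives
\begin{equation}\label{eq:slide}
A\,U\sim({}^{\phi}U)\,A,\qquad\text{where }\phi=\pi(A).
\end{equation}

Besides the lantern and chain relations, we use one fact about $G$; see
\cite{Wajnryb} or \cite[Theorem 5.3]{FM}.

\begin{theorem}[Wajnryb]\label{thm:wajnryb}
For $g\ge3$, the group $G$ has a presentation with generators
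$a_0,\dots,a_{2g}\in T$ in which all but two of the relations have the form
$a_ia_j=a_ja_i$ or $a_ia_ja_i=a_ja_ia_j$.
\end{theorem}

\subsection{Stein fillings}\label{ss:fillings}
As usual, we identify deformation classes of Stein and Weinstein domains
\cite{CE}. A factorization $A$ determines a Lefschetz fibration over the disk
with fiber $F$. Its total space is a Stein domain $M(A)$, whose contact
boundary is supported by the open book $(F,\pi(A))$. The following properties
are standard; see \cite{AkOz,GP}.

\begin{enumerate}
\item[(L1)] $M(A)$ is built from $F\times D^2$ by attaching Weinstein
2-handles along the vanishing cycles, placed on successive pages, with framing
$-1$ relative to the page. Hence $\chi(M(A))=1-2g+\ell(A)$, and $H_2(M(A))$ is
the group of linear relations among the vanishing cycles in $H_1(F)$.
\item[(L2)] If $A\sim B$, then $M(A)$ and $M(B)$ are deformation equivalent.
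\item[(L3)] $M(AU)=M(A)\cup_\partial W(\phi,U)$, where $\phi=\pi(A)$. Here
$W(\phi,U)$ consists of Weinstein 2-handles attached along the curves of $U$,
placed on successive pages of the open book $(F,\phi)$. It depends on $A$ only
through this open book.
\end{enumerate}

A {\em positive stabilization} of a Lefschetz fibration adds a 1-handle to the
fiber and a vanishing cycle that crosses this handle once. The total space is
unchanged up to deformation, and every positive stabilization of the boundary
open book is obtained in this way. We also need two foundational theorems.

\begin{enumerate}
\item[(E)] Up to deformation, every Stein filling of a contact 3-manifold is a
Lefschetz fibration over the disk, with homologically non-trivial vanishing
cycles, whose boundary open book supports the contact structure
\cite{AkOz,GP,LP}.
\item[(G)] Two open books supporting the same contact structure become
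isotopic, as supporting open books, after positive stabilizations. This is
Giroux's theorem \cite[Th\'eor\`eme 4]{Giroux}; see \cite{BHH,LV} for detailed
proofs.
\end{enumerate}

\section{The group of fractions}\label{s:fractions}

\begin{definition}
Factorizations $A$ and $B$ are {\em stably equivalent}, written $A\approx B$,
if $AU\sim BU$ for some factorization $U$.
\end{definition}

\begin{lemma}\label{l:ore}
Stable equivalence is an equivalence relation compatible with concatenation.
The monoid $P$ of equivalence classes is cancellative, and any two of its
elements have a common right multiple.
\end{lemma}

\proof
The point is that stabilizing on the left gives the same relation:
$$AU\sim BU\ \text{ for some }U\quad\Longleftrightarrow\quad
VA\sim VB\ \text{ for some }V.$$
Indeed, either condition forces $A$ and $B$ to have the same product $\phi$.
If $V={}^\phi U$, then $AU\sim VA$ and $BU\sim VB$ by \eqref{eq:slide}.

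The first description shows that $A\approx B$ implies $CA\approx CB$, and that
$AC\approx BC$ implies $A\approx B$. The second gives the same two statements
with left and right exchanged. For transitivity, suppose that $VA\sim VB$ and
$BU\sim CU$. Then $VAU\sim VCU$, so $AU\approx CU$, so $A\approx C$. Finally,
\eqref{eq:slide} gives $A\,({}^{\phi^{-1}}\!B)\sim BA$ for $\phi=\pi(A)$, which
is a common right multiple of $A$ and $B$.
\endproof

By Ore's construction of fractions \cite[\S1.10]{CP}, a monoid with these
properties embeds in a group $\hG$ whose elements all have the form $AB^{-1}$
with $A,B\in P$. Homomorphisms from $P$ to groups extend to $\hG$, so we obtain
$\pi:\hG\to G$ and $\ell:\hG\to\Z$. Set $K=\ker\pi$. Thus two factorizations
$A,B$ with the same product define an element $AB^{-1}\in K$, and {\em this
element is trivial exactly when $A\approx B$.}

The group $\hG$ is generated by the classes $[\tau]$ of the one-term
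factorizations, and
\begin{equation}\label{eq:conj}
x\,[\tau]\,x^{-1}=[\pi(x)\,\tau\,\pi(x)^{-1}]
\qquad\text{for all }x\in\hG,\ \tau\in T.
\end{equation}
Indeed, the elements $x$ for which this holds for every $\tau$ form a
subgroup, which contains $P$ by \eqref{eq:slide}. In particular, $K$ is
central.

\begin{lemma}\label{l:two}
For $g\ge3$, the abelian group $K$ is generated by two elements.
\end{lemma}

\proof
The commutation and braid relations of Theorem \ref{thm:wajnryb} can be
written as $a_ia_ja_i^{-1}=a_j$ and $(a_ia_j)a_i(a_ia_j)^{-1}=a_j$. By
\eqref{eq:conj}, they also hold among the $[a_i]$. The two remaining relators,
evaluated on the $[a_i]$, give two elements of $K$. Let $Z$ be the central
subgroup that they generate. Then $a_i\mapsto[a_i]$ defines a homomorphism
$\iota:G\to\hG/Z$ with $\pi\circ\iota=\mathrm{id}$.

Every $\tau\in T$ equals $wa_0w^{-1}$ for some word $w$ in the $a_i^{\pm1}$,
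and by \eqref{eq:conj}, $[\tau]$ is given by the same expression in the
$[a_i]^{\pm1}$. So $\iota$ is onto. Hence $\pi:\hG/Z\to G$ is injective, that
is, $K=Z$.
\endproof

\section{Length and signature}\label{s:signature}

Write $\sigma(A)$ for the signature of $M(A)$. By (L3) and Novikov additivity,
\begin{equation}\label{eq:novikov}
\sigma(AU)-\sigma(BU)=\sigma(A)-\sigma(B)\qquad\text{whenever }\pi(A)=\pi(B).
\end{equation}
Together with (L2), this shows that $\sigma$ is a well-defined function on $P$.

\begin{lemma}\label{l:sig}
The formula $s(AB^{-1})=\sigma(A)-\sigma(B)$, for $A,B\in P$ with
$\pi(A)=\pi(B)$, defines a homomorphism $s:K\to\Z$.
\end{lemma}

\proof
Call $B\in P$ a denominator of $k\in K$ if $kB\in P$. Any right multiple $BU$
is then also a denominator, and by \eqref{eq:novikov} it gives the same value
of $\sigma(kB)-\sigma(B)$. Two denominators have a common right multiple, so
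$s(k)$ is well defined. Given $k,k'\in K$, choose a common denominator $B$ of
$k'$ and $kk'$. Then $k'B$ is a denominator of $k$, and
$$s(kk')=\bigl(\sigma(kk'B)-\sigma(k'B)\bigr)
+\bigl(\sigma(k'B)-\sigma(B)\bigr)=s(k)+s(k').\qedhere$$
\endproof

\begin{proposition}\label{prop:main}
For $g\ge3$, two factorizations with the same product, length and signature
are stably equivalent.
\end{proposition}

\proof
We must show that $(\ell,s):K\to\Z^2$ is injective. By Lemma \ref{l:two}, $K$
is a quotient of $\Z^2$, so it suffices to find two elements of $K$ with
linearly independent images.

Let $\Sigma$ be a connected subsurface of the interior of $F$, with $n\ge2$
boundary curves and connected complement. Then $H_1(\Sigma)$ injects into
$H_1(F)$. Let $D_\Sigma$ be the factorization formed by the twists about the
$n$ boundary curves. By (L1), $H_2(M(D_\Sigma))\simeq\Z$ is generated by
$\Sigma$ capped off with the cores of the $n$ handles. This surface has
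self-intersection $-n$, so $\sigma(D_\Sigma)=-1$. Since $g\ge3$, we may take
$\Sigma$ to be a four-holed sphere or a two-holed torus. In both cases
$H_1(\Sigma)$ has rank~3.

For the four-holed sphere, the lantern relation \cite[\S5.1]{FM} says that
$D_\Sigma$ has the same product as a factorization $L$ of length~3. In a basis
$d_1,d_2,d_3$ of boundary classes, the curves of $L$ represent $d_1+d_2$,
$d_2+d_3$ and $d_1+d_3$. These are linearly independent, so $b_2(M(L))=0$, and
$$(\ell,s)(D_\Sigma L^{-1})=(1,-1).$$

For the two-holed torus, the chain relation \cite[\S4.4]{FM} says that
$D_\Sigma$ has the same product as $C=(\tau_1,\tau_2,\tau_3)^4$, where the
$\tau_i$ are the twists about a chain of three curves forming a basis of
$H_1(\Sigma)$. Thus $b_2(M(C))=12-3=9$, so $\sigma(C)\ge-9$, and
$$(\ell,s)(CD_\Sigma^{-1})=(10,m)\qquad\text{with }m\ge-8.$$
This is not a multiple of $(1,-1)$.
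\endproof

\begin{remark}
Theorem \ref{thm:wajnryb} entered only through Lemma \ref{l:two}, and could be
replaced by Harer's theorem that $H_2(G)\simeq\Z$ for $g\ge4$
\cite[Chapter~5]{FM}. Indeed, the generators $[\tau]$ are all conjugate, so
$H_1(\hG)\simeq\Z$, and a central extension gives an exact sequence
$H_2(G)\to K\to H_1(\hG)$.
\end{remark}

\section{Stabilization of Stein fillings}\label{s:stab}

\begin{theorem}[Auroux]\label{thm:stab}
Suppose that a contact 3-manifold $N$ has Stein fillings $M_1$ and $M_2$ with
$\chi(M_1)=\chi(M_2)$ and $\sigma(M_1)=\sigma(M_2)$. Then there are a contact
manifold $N'$ and an exact cobordism $W$ from $N$ to $N'$, made of standard
Weinstein handles, for which the Stein fillings $M_1\cup_\partial W$ and
$M_2\cup_\partial W$ of $N'$ are deformation equivalent.
\end{theorem}

\proof
We may assume that $N$ is connected, by starting $W$ with 1-handles if
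necessary. By (E) and (G), $M_1$ and $M_2$ carry Lefschetz fibrations that
induce the same open book $(F,\phi)$ on $N$. After stabilizing both further
along the same arcs, $F$ has connected boundary and genus at least~3. The
vanishing cycles remain homologically non-trivial, so they are non-separating.
Thus $M_1=M(A)$ and $M_2=M(B)$ with $\pi(A)=\pi(B)=\phi$.

The hypotheses and (L1) give $\ell(A)=\ell(B)$ and $\sigma(A)=\sigma(B)$. By
Proposition \ref{prop:main}, $AU\sim BU$ for some $U$. Take $W=W(\phi,U)$. By
(L3) and (L2),
$$M_1\cup_\partial W=M(AU)\simeq M(BU)=M_2\cup_\partial W.\qedhere$$
\endproof

\section{The genus one example}\label{s:genus1}

For $g=1$ we have $G=\langle a,b\,|\,aba=bab\rangle$, where $a,b$ are the
twists about curves $\alpha,\beta$ that meet once. The only relation is a
braid relation, so the proof of Lemma \ref{l:two} shows that $K$ is trivial:
all factorizations of a given element are stably equivalent (compare
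\cite{KK}). Even so, the cobordism $W$ cannot be omitted, as the main example
of \cite{Au15} shows. For completeness we verify that example without
matrices. The calculation is suggested by Example~4.2 of \cite{Au15}.

\begin{proposition}[{\cite[Proposition 3.1]{Au15}}]
Let $\delta=(ab)^6$. The factorizations
$$A=(a^{-3}ba^3,\ b,\ a^3ba^{-3},\ a)\quad\text{and}\quad
B=(a^{-2}ba^2,\ b,\ b,\ a^2ba^{-2})$$
both have product $a^{-8}\delta$, but $H_1(M(A))=0$ and $H_1(M(B))=\Z/2$. In
particular, they define inequivalent Lefschetz fibrations and inequivalent
Stein fillings of one contact manifold.
\end{proposition}

\proof
Put $h=ba^2b$. The central element $(ab)^3=a(bab)ab$ equals $a^2h$, so $h$
commutes with $a$ and $\delta=a^4h^2$. Using $aba=bab$ once more,
$$\pi(A)=a^{-3}ba^2(aba)a^2ba^{-2}=a^{-3}hah\,a^{-2},\qquad
\pi(B)=a^{-2}h^2a^{-2}.$$
Both are equal to $a^{-4}h^2=a^{-8}\delta$. By (L1), the first homology of the
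total space is the quotient of $H_1(F)$ by the vanishing cycles. Those of $A$
include $\alpha$ and $\beta$, while those of $B$ have classes $\beta$ and
$\beta\pm2\alpha$.
\endproof

\end{document}
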